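\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bj}{\mathbf j}
\newcommand{\eps}{\varepsilon}

\title[Scaling nonvanishing]{The Scaling Nonvanishing Conjecture Holds Exactly in Dimensions at Most Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan and Rong \cite{PR18} conjectured that, under lower bounds on Ricci curvature and volume, an isometry which moves the unit ball at $p$ by a definite amount moves every smaller ball at $p$ by a definite fraction of its radius. We prove this conjecture in dimensions $n\le4$ and disprove it in every dimension $n\ge5$. For $n\le4$ it follows that their bound on short generators at a prescribed point, and their dimension monotonicity of limit groups, need no nonvanishing hypothesis.
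\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cM(n,v)$ be the class of complete pointed Riemannian $n$-manifolds $(M,p)$ with
\[
\Ric\ge-(n-1),\qquad \vol(B_1(p))\ge v>0.
\]
For an isometry $f$ of $M$ put
\[
\theta_f(r):=\frac1r\sup_{x\in B_r(p)}d(fx,x).
\]
Given a positive function $\Phi$, one says that $f$ is \emph{scaling $\Phi$-nonvanishing} at $p$ if $\theta_f(s)\ge\delta>0$ for some $s\in(0,1]$ implies $\theta_f(r)\ge\Phi(\delta)$ for all $r\in(0,s]$. Pan and Rong conjectured that a single function $\Phi$, depending only on $n$ and $v$, works for all isometries of all members of $\cM(n,v)$ \cite[Conjecture 0.7]{PR18}. They proved this under a lower sectional curvature bound, proved the analogue for the displacement of a whole subgroup, and observed that the volume bound cannot be dropped. They also showed that the conjecture implies finite generation of the fundamental group of an open manifold with $\Ric\ge0$ whose universal cover has Euclidean volume growth. That consequence was later obtained by other means, by Huang and Huang \cite{HH25} in dimension four and by Huang \cite{Hua26} in dimension five. Their arguments control limit groups and do not compare the displacements of one isometry at two scales. We decide the conjecture in every dimension.

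\begin{thm}\label{thm:four}
For every $v>0$ there is a positive function $\Phi$ such that, if $n\le4$ and $(M,p)\in\cM(n,v)$, then every isometry of $M$ is scaling $\Phi$-nonvanishing at $p$.
\end{thm}

The conjecture fails as soon as $n=5$, even for periodic isometries that fix the base point.

\begin{thm}\label{thm:five}
Let $n\ge5$. There are $v,\delta>0$ and, for all large $m$, a complete $n$-manifold $(M_m,p_m)$ with an isometry $f_m$ of finite order fixing $p_m$, such that
\[
\Ric_{M_m}\ge-\frac1m,\qquad \vol(B_1(p_m))\ge v,\qquad
\theta_{f_m}(1)\ge\delta,\qquad \lim_{r\to0}\theta_{f_m}(r)=2\sin\frac{\pi}{4m}.
\]
\end{thm}

Theorems 0.4 and 0.9 of \cite{PR18} prove the next two statements when the deck transformations are scaling $\Phi$-nonvanishing. Theorem \ref{thm:four} removes that hypothesis.

\begin{cor}
Let $n\le4$, and consider complete $n$-manifolds $(M,p)$ with abelian fundamental group whose universal covers $(\tilde M,\tilde p)$ lie in $\cM(n,v)$.
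\begin{itemize}
\item[(1)] The number of Gromov short generators at $p$ of length less than $R$ is at most $C(R,v)$.
\item[(2)] Suppose that $\lambda_i\to\infty$, and that $(\tilde M_i,\tilde p_i,\pi_1(M_i))$ and $(\lambda_i\tilde M_i,\tilde p_i,\pi_1(M_i))$ converge equivariantly, with limit groups $G$ and $G'$ respectively. Then $\dim G'\le\dim G$.
\end{itemize}
\end{cor}

\begin{rem}
The isometries in Theorem \ref{thm:five} have fixed points, so the examples make no assertion about fundamental groups. They do show that the five-dimensional theorem of \cite{Hua26} cannot be deduced from the conjecture.
\end{rem}

\subsection*{Outline of the proof}

Theorem \ref{thm:four} rests on the main idea of \cite{Hua26}. There, the isotropy tori of nearby cones are moved onto one spherical $3$-manifold by the stability theorem of Bru\`e, Pigati and Semola \cite{BPS24}. Averaging as in \cite{Pal61} gives an equivariant map of degree one, which forces fixed points to persist. Pan's critical scaling argument \cite{Pan19} then spreads this information over all scales.

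We apply the same scheme to a real-valued invariant. At a nearly conical scale, the powers of an isometry close to the identity follow a flow on a spherical $3$-manifold. We attach to this flow its largest angular speed, the \emph{top frequency}. Instead of fixed points we show that the shortest periodic orbits persist (Lemma \ref{lem:rigid}). It follows that flows which stay close for time $K$ have top frequencies differing by at most $1/K$ (Proposition \ref{prop:stability}). The time for which the isometry can be followed doubles with each dyadic scale, so these errors are summable. At the first scale where the displacement becomes definite we then find a small subgroup, which is impossible.

For Theorem \ref{thm:five} we build $5$-manifolds with a $T^2$-action whose cross-sections change topology many times, with arbitrarily small loss of volume at each change. After four changes the cross-section is the original one, with the action altered by a unipotent automorphism of $T^2$. One change consists of placing two conical points on the singular line of $\R\times C(S^3)$ and inserting a different filling at each (Proposition \ref{prop:exchange}). The cross-sections can be cut in half in two ways, which allows us to repeat the operation without increasing their complexity (Proposition \ref{prop:family}).

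Several ingredients of the construction come from earlier work. Necks and caps go back to Perelman \cite{Per97}. Fillings and slowly varying cones are adapted from Colding and Naber \cite{CN13}; see also Reiser \cite{Rei24}. The warping function in Section \ref{sec:family} is of the type used by Sha and Yang \cite{SY91}. Twisting a group action from scale to scale is an idea of Bru\`e, Naber and Semola \cite{BNS25}.

\subsection*{AI disclosure}
This paper was written by an AI system.

\section{Preliminaries}

\subsection{Conventions and basic lemmas}

We write $\lambda X$ for the space $X$ with its distances multiplied by $\lambda$, and $(C(Z),o)$ for the metric cone over $Z$ with its vertex. In Sections 2--4 the dimension is four and $v$ is fixed. By volume comparison there is $v_1>0$ such that $(s^{-1}M,p)\in\cM(4,v_1)$ whenever $(M,p)\in\cM(4,v)$ and $s\le1$.

\begin{lem}\label{lem:isom}
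There is $\delta_*=\delta_*(v)>0$ such that every pointed Gromov--Hausdorff limit $(X,x)$ of members of $\cM(4,v_1)$ has the following properties.
\begin{itemize}
\item[(1)] $\Isom(X)$ is a Lie group \cite{CC00}.
\item[(2)] An isometry which is the identity on a ball about $x$ is the identity \cite[Lemma 2.1]{PR18}.
\item[(3)] Every nontrivial subgroup $H<\Isom(X)$ has $\sup_{g\in H}\theta_g(1)\ge\delta_*$ \cite[Theorem 0.8]{PR18}.
\end{itemize}
\end{lem}

Let $\cZ$ be the set of compact length spaces $Z$ of diameter at most $\pi$ for which $(C(Z),o)$ is such a limit. It is compact in the Gromov--Hausdorff topology. For $Z\in\cZ$, the group $\Isom(Z)$ is the stabilizer of $o$ in $\Isom(C(Z))$, so it is a compact Lie group. Each $Z\in\cZ$ is a noncollapsed $\mathrm{RCD}(2,3)$ space \cite{Ket15,DPG18}, and $C(Z)$ is its own tangent cone at $o$. Hence Theorems 1.4 and 1.11 and Remark 1.12 of \cite{BPS24} give the following.

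\begin{lem}\label{lem:BPS}
Every $Z\in\cZ$ is a topological $3$-manifold whose universal cover $\tilde Z$ is homeomorphic to $S^3$. If $Z_i\in\cZ$ and $F_i\colon Z_i\to Z$ are $o(1)$-Gromov--Hausdorff approximations, then for large $i$ there are homeomorphisms $Z_i\to Z$ that are uniformly $o(1)$-close to $F_i$.
\end{lem}

The next result is due to Montgomery--Zippin, Jacoby \cite{Jac56} and Richardson; see the introduction and Section 2 of \cite{Ric61}.

\begin{lem}\label{lem:linear}
Every effective continuous action of a compact connected Lie group on $S^3$ is topologically conjugate to a linear action.
\end{lem}

\subsection{Conical scales}

For $(M,p)\in\cM(4,v)$, let $V(s)$ be the volume of $B_s(p)$ divided by the volume of a hyperbolic ball of radius $s$. For $\delta\in(0,1)$, call a scale $s$ \emph{$\delta$-conical} if $s\le\delta^2$ and $V(s/\delta)\ge(1-\delta)V(\delta s)$. This is a closed condition on $s$.

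\begin{lem}\label{lem:conical}
\begin{itemize}
\item[(1)] The scales in $(0,1]$ that are not $\delta$-conical are covered by at most $J(\delta,v)$ intervals, each with ratio of endpoints at most $\delta^{-4}$.
\item[(2)] If $s_i$ is $\delta_i$-conical for $(M_i,p_i)$ and $\delta_i\to0$, then a subsequence of $(s_i^{-1}M_i,p_i)$ converges to $(C(Z),o)$ for some $Z\in\cZ$.
\end{itemize}
\end{lem}

\begin{proof}
On $(0,1]$ the function $V$ is nonincreasing and lies between $c(v)>0$ and $1$. So a disjoint family of intervals $[\delta s,s/\delta]$, with $s\le\delta^2$ not $\delta$-conical, has boundedly many members. Take a maximal family, enlarge its members to $[\delta^2s,s/\delta^2]$, and add $[\delta^2,1]$. This proves (1). Part (2) is the theorem that almost volume cones are almost metric cones \cite{CC96}.
\end{proof}

\section{Frequency stability}

Call a flow on $S^3$ \emph{linearizable} if it is topologically conjugate to $e^{tA}$ for some $A\in\mathfrak{so}(4)$. Its \emph{top frequency} is the operator norm $N:=\|A\|$. For a nontrivial flow, $2\pi/N$ is the least period of a nonconstant periodic orbit. Hence $N$ is invariant under topological conjugacy.

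By a \emph{flow on $Z\in\cZ$} we mean a one-parameter subgroup $\xi$ of $\Isom(Z)$. The lifts to $\tilde Z$ of the isometries of $Z$ form a compact Lie group. By Lemma \ref{lem:linear} we can identify $\tilde Z$ with $S^3$ so that the identity component of this group lies in $SO(4)$. Every flow $\xi$ then lifts to some $e^{tA}$, and we put $N(\xi):=\|A\|$.

\begin{lem}\label{lem:transfer}
Let $Z_i,Z\in\cZ$, let $h_i\colon Z_i\to Z$ be homeomorphisms that are $o(1)$-Gromov--Hausdorff approximations, and let $\xi_i$ be flows on $Z_i$. After passing to a subsequence, there are flows $\eta_i$ on $Z$ with
\[
\sup_{t\in\R,\ z\in Z}d\bigl(h_i\xi_i(t)h_i^{-1}z,\ \eta_i(t)z\bigr)\to0
\qquad\text{and}\qquad N(\eta_i)=N(\xi_i).
\]
\end{lem}

\begin{proof}
The maps $h_i\xi_i(t)h_i^{-1}$ distort distances by $o(1)$, uniformly in $t$. As $Z$ is compact, each is $o(1)$-close to an isometry of $Z$. Choose $\tau_i>0$ such that $\xi_i(t)$ is $1/i$-close to the identity for $|t|\le\tau_i$. For $k\in\Z$ let $a_i(k)$ be an isometry nearest to $h_i\xi_i(k\tau_i)h_i^{-1}$. Lemma \ref{lem:straight} gives $\zeta_i\to0$ in the Lie algebra of $\Isom(Z)$ such that $\exp(k\zeta_i)$ is uniformly $o(1)$-close to $a_i(k)$. The flows $\eta_i(t):=\exp(t\zeta_i/\tau_i)$ satisfy the first assertion.

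The lifts to $\tilde Z$ of $h_i\xi_ih_i^{-1}$ and of $\eta_i$ agree at $t=0$, and the covering is isometric on balls of a fixed radius. By continuity in $t$, the lifts are also $o(1)$-close for all time. In our fixed identification $\tilde Z=S^3$, the first lift is linearizable and the second is linear. By Lemma \ref{lem:rigid} their top frequencies agree for large $i$.
\end{proof}

We say that $(Z,\xi)$ and $(Z',\xi')$ are \emph{$\eps$-close for time $K$} if some $\eps$-Gromov--Hausdorff approximation $\iota\colon Z\to Z'$ satisfies $d(\iota\xi(t)z,\xi'(t)\iota z)\le\eps$ for all $z\in Z$ and $|t|\le K$.

\begin{prop}[Frequency stability]\label{prop:stability}
\begin{itemize}
\item[(1)] There is $\eps_0=\eps_0(v)>0$ such that, if $(Z,\xi)$ and $(Z',\xi')$ are $\eps_0$-close for time $K$, then $|N(\xi)-N(\xi')|\le1/K$.
\item[(2)] If $\xi_i$ are flows on $Z_i\in\cZ$ and $N(\xi_i)\to0$, then $\sup_zd(\xi_i(t)z,z)\to0$ for every $t$.
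\end{itemize}
\end{prop}

\begin{proof}
(1) Suppose not. After rescaling time, there are pairs $(Z_i,\xi_i)$ and $(Z_i',\xi_i')$ that are $o(1)$-close for time $1$, with $N(\xi_i)>N(\xi_i')+1$. We may assume $Z_i\to Z$. By Lemma \ref{lem:BPS} there are homeomorphisms from $Z_i$ and $Z_i'$ to $Z$ that are compatible, up to $o(1)$, with the approximations $Z_i\to Z_i'$. Apply Lemma \ref{lem:transfer} to both sequences and lift to $\tilde Z$. For large $i$ we obtain $A,A'\in\mathfrak{so}(4)$ with
\[
\|A\|>\|A'\|+1,\qquad \|e^{tA}-e^{tA'}\|\le\tfrac1{10}\quad(|t|\le1).
\]
Let $w\in\C^4$ be a unit eigenvector of $A$ with eigenvalue $\sqrt{-1}\,\|A\|$. Then
\[
\Bigl|\frac12\int_{-1}^1e^{-\sqrt{-1}\,t\|A\|}\langle e^{tA'}w,w\rangle\,dt\Bigr|\ge\frac9{10}.
\]
Expand $w$ in eigenvectors of $A'$. The expression inside the modulus becomes a convex combination of numbers $\sin\mu/\mu$ with $|\mu|>1$. Its modulus is therefore at most $\sin1<9/10$, a contradiction.

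(2) Every subsequence has a further subsequence to which Lemmas \ref{lem:BPS} and \ref{lem:transfer} apply. Along it, $\eta_i$ lifts to $e^{tA_i}$ with $A_i\to0$. The assertion follows.
\end{proof}

\section{Scaling nonvanishing in dimension four}

We first deduce Theorem \ref{thm:four} from the following proposition, which treats long ranges of conical scales.

\begin{prop}\label{prop:range}
There is $\delta=\delta(v)>0$ with the following property. Let $f_i$ be an isometry of $(M_i,p_i)\in\cM(4,v)$, and suppose that every scale in $[r_i,s_i]$ is $\delta$-conical. If $\theta_{f_i}(r_i)\to0$, then $\theta_{f_i}(s_i)\to0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Taking products with $\R^{4-n}$, we may assume $n=4$. It suffices to show that $\theta_{f_i}(r_i)\to0$ implies $\theta_{f_i}(s_i)\to0$ for arbitrary $0<r_i\le s_i\le1$. If $s_i/r_i$ is bounded, then any limit of $f_i$ on $s_i^{-1}M_i$ is the identity on a ball, and Lemma \ref{lem:isom}(2) applies.

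In general, Lemma \ref{lem:conical}(1) divides $[r_i,s_i]$ into boundedly many consecutive intervals. Each of them has bounded ratio or consists of $\delta$-conical scales. Pass to a subsequence along which the pattern of intervals is constant. We cross the intervals one at a time, using the bounded case or Proposition \ref{prop:range}.
\end{proof}

Write $[t]$ for $t$ rounded towards zero. An \emph{$\eps$-model of $f$ at scale $s$ for time $K$} is a flow $\xi$ on some $Z\in\cZ$, extended radially to $C(Z)$, with the following property. There is an $\eps$-Gromov--Hausdorff approximation $F$ from $B_4(p)\subset s^{-1}M$ to $B_4(o)\subset C(Z)$ such that $F(p)=o$ and
\[
f^{[t]}x\in B_4(p),\qquad d\bigl(F(f^{[t]}x),\ \xi(t)F(x)\bigr)\le\eps\qquad(x\in B_3(p),\ |t|\le K).
\]

\begin{lem}\label{lem:model}
For every $\eps>0$ there is $\delta>0$ with the following property. If $s$ is $\delta$-conical, $K\ge1$, and
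\[
\theta_f(s)\le\delta,\qquad K\,d(fp,p)\le\delta s,
\]
then $f$ has an $\eps$-model at scale $s$ for time $K$. If also $K\theta_f(s)\le\delta$, the model can be taken to be the trivial flow.
\end{lem}

\begin{proof}
Take counterexamples with $\delta_i\to0$ and rescale so that $s_i=1$. By Lemma \ref{lem:conical}(2) we may assume $(M_i,p_i)\to(C(Z),o)$. The powers $f_i^k$ with $|k|\le K_i$ move $p_i$ by at most $\delta_i$. By compactness, each of them is $o(1)$-close on every fixed ball to an isometry $a_i(k)\in\Isom(Z)$, uniformly in $k$. The maps $a_i$ are almost homomorphisms, and $a_i(1)\to e$ by Lemma \ref{lem:isom}(2). Lemma \ref{lem:straight} now provides models $t\mapsto\exp(t\zeta_i)$ for large $i$, a contradiction.

Under the additional hypothesis we have $\theta_{f_i^k}(1)\le|k|\,\theta_{f_i}(1)\le\delta_i$. So $a_i(k)\to e$ uniformly in $k$, and the trivial flow is a model.
\end{proof}

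\begin{proof}[Proof of Proposition \ref{prop:range}]
Two $\eps$-models at scales $s\le s'\le2s$ both describe the action of the powers of $f$ near $\partial B_s(p)$. Hence we can fix $\eps<\delta_*/4$ so small that any two such models are $\eps_0$-close for the shorter of their two times. Let $\delta$ be given by Lemma \ref{lem:model}.

Suppose the conclusion fails. Along a subsequence, $\theta_{f_i}(s_i)\ge\delta'$ for some $\delta'\in(0,\delta]$. The function $\theta_{f_i}$ is continuous. We replace $s_i$ by the critical scale, namely the first scale above $r_i$ at which $\theta_{f_i}$ equals $\delta'$. Then $\theta_{f_i}\le\delta$ on $[r_i,s_i]$.

Put $\theta_i:=\theta_{f_i}(r_i)$, which is positive since $f_i$ is not the identity. For $s\in[r_i,s_i]$ put
\[
K_i(s):=\frac{\delta s}{r_i\theta_i}\ge1.
\]
Since $d(f_ip_i,p_i)\le r_i\theta_i$, there is an $\eps$-model at each such scale $s$ for time $K_i(s)$. At $s=r_i$ we take the trivial flow. Compare the models at the scales $r_i,2r_i,4r_i,\dots$, ending with $s_i$. By Proposition \ref{prop:stability}(1), the model $\xi_i$ at scale $s_i$ satisfies
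\[
N(\xi_i)\le\sum_{j\ge0}\frac1{K_i(2^jr_i)}=\frac{2\theta_i}\delta\longrightarrow0.
\]
Moreover $K_i(s_i)\to\infty$. So Proposition \ref{prop:stability}(2) gives $\theta_{f_i^k}(s_i)\le2\eps+o(1)$ for each fixed $k\in\Z$.

Pass to a limit $(X,x,g)$ of $(s_i^{-1}M_i,p_i,f_i)$. Then $\theta_g(1)=\delta'>0$, while $\theta_{g^k}(1)\le2\eps<\delta_*$ for all $k$. This contradicts Lemma \ref{lem:isom}(3).
\end{proof}

\section{The counterexample in dimension five}

Let $T=\R^2/2\pi\Z^2$, with standard Lie algebra basis $a,b$ and dual angular coordinates $\alpha,\beta$. In this section all manifolds carry smooth $T$-actions, all metrics are invariant, and all identifications are equivariant diffeomorphisms. Metrics are of class $C^{1,1}$, and curvature inequalities are meant almost everywhere; see Lemma \ref{lem:C11}.

\begin{defn}
Let $h$ be a metric with $\Ric_h\ge3$ on a closed connected $4$-manifold $X$. A \emph{filling with error $\kappa$} is a compact connected $5$-manifold $W$ with $\Ric\ge-\kappa$, in which a neighborhood of $\partial W$ is identified with a neighborhood of $\{r=1\}$ in
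\[
\bigl((0,1]\times X,\ dr^2+r^2h\bigr).
\]
The filling is \emph{marked} if it has an interior $T$-fixed point at which the differential of $\exp(tb)$ rotates one plane by the angle $t$ and fixes its orthogonal complement.

We call $h$ \emph{fillable} if it has fillings with arbitrarily small error, and \emph{marked fillable} if these can be taken marked. An arbitrary metric is \emph{(marked) fillable at volume $v$} if its constant multiple of volume $v$ is (marked) fillable.
\end{defn}

An \emph{admissible path} is a family $h_t$, $t\in[0,1]$, of metrics on $X$ that is continuous in $C^1$ and bounded in $C^{1,1}$. It has \emph{level $v$} if every $h_t$, rescaled to volume $v$, has $\Ric\ge3$. It then has every smaller level too. The next lemma is proved in Section \ref{sec:slow}.

\begin{lem}\label{lem:path}
If $h$ is fillable at volume $v$, then it is fillable at every smaller volume. If $h_t$ is an admissible path of level $v$ and $h_0$ is fillable at volume $v$, then so is $h_1$. Both statements also hold for marked fillability.
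\end{lem}

Let $(L,g_L)$ be a smooth closed connected $3$-manifold with $\Ric>0$. A \emph{cap on $L$} is a smooth compact connected $4$-manifold with $\Ric>0$ whose boundary is totally geodesic and is identified isometrically with $L$. Two caps $A,B$ glue to a closed manifold $A\cup B$ with a $C^{1,1}$ metric.

\begin{prop}[Exchange of caps]\label{prop:exchange}
Let $A,B,C$ be caps on $L$. There is $v_0>0$ such that the following holds for every $v\le v_0$. If $A\cup B$ is marked fillable and $B\cup C$ is fillable at all volumes less than $v$, then $A\cup C$ is marked fillable at all volumes less than $v$. The constant $v_0$ is unchanged when all the actions are composed with an automorphism of $T$.
\end{prop}

Let $\mathcal J$ be the set of $\bj=(j_1,j_2,j_3,j_4)\in\Z^4$ with $\max j_i-\min j_i\le2$.

\begin{prop}\label{prop:family}
For $\bj\in\mathcal J$ there are closed connected $4$-manifolds $X_\bj$, with smooth metrics $h^1_\bj$ and $h^2_\bj$, such that the following hold.
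\begin{itemize}
\item[(1)] The two metrics are joined by an admissible path of positive level. They are fillable at some positive volume, and for $\bj=(0,0,1,1)$ they are marked fillable at some positive volume.
\item[(2)] If $|j_2-j_4|=1$, then $(X_\bj,h^1_\bj)=A^1(j_1;j_2,j_4)\cup A^1(j_3;j_2,j_4)$. Here $A^1(j;j_2,j_4)$ is a cap on a manifold $L^1(j_2,j_4)$, and both depend only on the indicated integers. Likewise, if $|j_1-j_3|=1$, then $(X_\bj,h^2_\bj)=A^2(j_2;j_1,j_3)\cup A^2(j_4;j_1,j_3)$.
\item[(3)] Adding $1$ to all the integers leaves the Riemannian manifolds in (1) and (2) unchanged, and composes the actions with the automorphism $a\mapsto a$, $b\mapsto b-a$. The element $\exp(\pi a)$ acts nontrivially on $X_\bj$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Taking products with $\R^{n-5}$, we may assume $n=5$. Up to adding a constant to all entries, $\mathcal J$ is finite. So there is one $v>0$ that is smaller than all the levels and volumes in Proposition \ref{prop:family}(1), and smaller than $v_0$ for all triples of caps in Proposition \ref{prop:family}(2).

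Call $\bj$ \emph{good} if $h^1_\bj$ is marked fillable at all volumes less than $v$. By Lemma \ref{lem:path} it is equivalent to require this of $h^2_\bj$. The tuple $(0,0,1,1)$ is good.

Suppose that $\bj$ is good, that $|j_2-j_4|=1$, and that $j_1',j_1,\dots,j_4$ differ pairwise by at most $2$. Apply Proposition \ref{prop:exchange} to
\[
A=A^1(j_3;j_2,j_4),\qquad B=A^1(j_1;j_2,j_4),\qquad C=A^1(j_1';j_2,j_4).
\]
The union $B\cup C$ is $X_{(j_1',j_2,j_1,j_4)}$, which is fillable at all volumes less than $v$. Hence $(j_1',j_2,j_3,j_4)$ is good. In the same way we may change $j_3$. If $|j_1-j_3|=1$, we may change $j_2$ or $j_4$ using $h^2_\bj$. The moves
\[
(0,0,1,1)\to(2,0,1,1)\to(2,2,1,1)\to(2,2,3,1)\to(2,2,3,3)
\]
are all of this kind, and so are their translates. Therefore $\bj_m:=(2m,2m,2m+1,2m+1)$ is good for every $m\ge0$.

Let $(X,h)$ be $(X_{\bj_0},h^1_{\bj_0})$ rescaled to volume $v/2$. By Proposition \ref{prop:family}(3), the corresponding rescaling of $X_{\bj_m}$ is again $(X,h)$, with $b$ acting as $b-2ma$ does on $X_{\bj_0}$. Take a marked filling of it with marked point $p_m$, and attach the part $\{r\ge1\}$ of the cone. Smooth the metric away from $\{r\ge1\}$ by Lemma \ref{lem:C11}. For any prescribed $\kappa\in(0,1)$ this gives a smooth complete manifold $M_m'$ with $\Ric\ge-\kappa$.

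The hypersurface $\{r=1\}$ has mean curvature $4$. Along an inward minimizing normal geodesic, the fourth root $y$ of the volume density satisfies
\[
y''\le y/4,\qquad y(0)=1,\qquad y'(0)=-1.
\]
Since $\cosh1<2\sinh1$, such a geodesic has length less than $2$. Also $\operatorname{diam}(X,h)\le\pi$. Hence $B_7(p_m)$ contains $\{1\le r\le2\}$, and its volume is bounded below independently of $m$.

Let $f_m:=\exp\bigl(\frac\pi{2m}b\bigr)$. It has finite order, it fixes $p_m$, and its differential there is a rotation by $\pi/(2m)$. So $\theta_{f_m}(r)\to2\sin(\pi/4m)$ as $r\to0$. On $X$ it acts as $\exp\bigl(\frac\pi{2m}b-\pi a\bigr)$ acts on $X_{\bj_0}$. These isometries converge to the nontrivial isometry $\exp(\pi a)$. Finally,
\[
d\bigl((2,x),(2,x')\bigr)\ge\min\{2,d_h(x,x')\},
\]
so $\theta_{f_m}(7)$ has a positive lower bound for large $m$. We take $\kappa=1/(49m)$ and $M_m:=\frac17M_m'$.
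\end{proof}

\subsection{Exchange of caps}

In this subsection we prove Proposition \ref{prop:exchange}.

For a cap $(A,g)$ choose a smooth invariant function $u$ with $|u|\le1$ that equals $-d(\cdot,\partial A)$ near $\partial A$. Put $A^\delta:=(A,e^{2\delta u}g)$. Its boundary is $(L,g_L)$, with second fundamental form $\delta g_L$ for the outward normal. Fix $\delta_1\in(0,1)$ so small that $L$, $A^\delta$, $B^\delta$ and $C^\delta$ have $\Ric\ge100\delta_1^2$ for $0\le\delta\le\delta_1$.

A \emph{profile of slope $\delta\in(0,\delta_1]$} is a smooth function $\rho\colon[0,\omega]\to(0,2\delta_1]$ with
\[
\rho''+\rho\le0,\qquad \rho'(0)=-\rho'(\omega)=\delta.
\]
Necessarily $\omega<\pi$ and $|\rho'|\le\delta$. Define
\[
X_\rho(A,B):=\rho(0)A^\delta\ \cup\ \bigl([0,\omega]\times L,\ d\phi^2+\rho^2g_L\bigr)\ \cup\ \rho(\omega)B^\delta.
\]
The second fundamental forms match, so this metric is $C^{1,1}$. On the middle piece the Ricci curvature is $-3\rho''/\rho$ in the direction $\partial_\phi$, and
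\[
-\rho''/\rho+(\Ric_L-2\rho'^2)/\rho^2
\]
along $L$. On the caps it is at least $25$. Thus $X_\rho(A,B)$ has $\Ric\ge3$.

Near the middle piece the metric has the form $dx^2+g_x$ on the product of an interval with $L$. By reparametrizing this interval we regard all these metrics as metrics on the fixed manifold $A\cup B$. Smooth families of profiles then give admissible paths. This includes a family in which $\omega$ and $\delta$ tend to $0$ together.

\begin{claim}\label{claim:neck}
There is $v_*>0$ with the following property. Let $\rho$ be a profile of slope $\delta$ with $\omega\ge3$, $\rho\le2\delta$ and $\int\rho^3\ge\delta^3$. Then, up to scaling, $X_\rho(A,B)$ is joined to $A\cup B$ by an admissible path of level $\min\{v_*,\vol X_\rho(A,B)\}$. The same holds for the other two pairs of caps.
\end{claim}

\begin{proof}
First follow the profiles $s\rho$ for $1\le s\le\delta_1/\delta$. The volume does not decrease. Indeed, the volume density of a cap is proportional to $s^4e^{4s\delta u}$, and this is nondecreasing in $s$ because $s\delta\le1$.

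Now let $\rho$ have slope $\delta_1$. Scaling the metric by $3/\omega$ replaces $\rho$ by $\frac3\omega\rho(\frac\omega3\,\cdot)$. This is a profile on $[0,3]$ whose cube has integral at least $\delta_1^3/2$. Join it linearly to $\rho_3$, where
\[
\rho_\omega(\phi):=\frac{\delta_1\cos(\phi-\omega/2)}{\sin(3/2)}\qquad(0\le\phi\le\omega\le3).
\]
Then follow $\rho_\omega$ as $\omega$ decreases to $0$, which ends at a multiple of $A\cup B$. Along these last two paths $\Ric\ge3$, and the volume has a positive lower bound $v_*$ independent of $\rho$.
\end{proof}

Put $c_L:=\vol(L)\int_0^\pi\sin^3=\frac43\vol(L)$.

\begin{claim}\label{claim:block}
Fix $\delta\in(0,\delta_1]$. There is a connected $5$-manifold with $\Ric\ge0$ which, outside a compact set, consists of three pieces:
\begin{itemize}
\item a punctured neighborhood of the vertex of the cone over $X_{\rho^-}(A,B)$;
\item a punctured neighborhood of the vertex of the cone over $X_{\rho^+}(B,C)$;
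\item a neighborhood of infinity in the cone over $X_{\rho^\infty}(A,C)$.
\end{itemize}
The three profiles have slope $\delta$ and satisfy the hypotheses of Claim \ref{claim:neck}. The volumes of the three cross-sections can be made arbitrarily close to $c_L\delta^3$.
\end{claim}

\begin{proof}
Fix a small $\gamma>0$ and consider the convex region
\[
\Pi:=\bigl\{(t,y)\in\R^2: y\ge0,\ y\ge(|t|-1)\tan\gamma\bigr\}.
\]
It has vertices $V_\pm=(\pm1,0)$, a bounded edge $e_0$ and unbounded edges $e_\pm$. The lines containing $e_\pm$ meet at $O=(0,-\tan\gamma)$. Let $\Pi^*:=\Pi\setminus\{V_+,V_-\}$.

For each edge $e$, let $x_e$ be the affine function that gives on $\Pi$ the distance to the line of $e$. We also choose a smooth concave $1$-Lipschitz function $w_e$ of the orthogonal projection to that line, positive on the interior of $e$, as follows.
\begin{itemize}
\item $w_0=1-|t|$ for $|t|\ge1/2$.
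\item Let $\tau$ be the coordinate along $e_\pm$ measured outward from $V_\pm$. Then $w_\pm=\tau$ for $\tau\le1/2$, and $w_\pm=(\tau+\sec\gamma)/2$ for $\tau\ge2$.
\end{itemize}
Note that $\tau+\sec\gamma$ is the same coordinate measured from $O$.

For $\sigma\in(0,1)$ let $\mu$ be a smooth concave function on $(0,\infty)$ that equals $\min\{x,1\}$ outside $[(1+\sigma)^{-1},1+\sigma]$. For $x,y>0$ put $x\wedge y:=y\,\mu(x/y)$. This operation is smooth, concave and homogeneous of degree one, and its partial derivatives lie in $[0,1]$. Its value lies between $\min\{x,y\}/(1+\sigma)$ and $\min\{x,y\}$. It equals $\min\{x,y\}$ when one argument exceeds $1+\sigma$ times the other. Define
\[
\rho_e:=\delta x_e+\eta w_e,\qquad \rho:=(\rho_+\wedge\rho_-)\wedge\rho_0.
\]
If $\sigma$ and $\eta>0$ are small in terms of $\gamma$ and $\delta$, then:
\begin{itemize}
\item[(a)] $\rho$ is smooth, positive and concave on $\Pi^*$, with $|\nabla\rho|\le4\delta$;
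\item[(b)] $\rho=\rho_e$ near every interior point of $e$;
\item[(c)] $\rho$ is homogeneous of degree one about $V_\pm$ near $V_\pm$, and about $O$ outside a compact set.
\end{itemize}

To check (a) and (b), note that $-w_e\le C(\gamma)x_e$ on $\Pi$. Thus $\rho_e\ge\delta x_e/2$ on $\Pi$, and $\rho_e>0$ on $\Pi^*$. On the edge $e$ we have $w_e\le C(\gamma)x_{e'}$ for each other edge $e'$, so there $\rho_{e'}\ge8\rho_e$. Together with the properties of $\wedge$, this gives (a) and (b).

Near $V_+$ we have $\rho=\rho_+\wedge\rho_0$, and both arguments are affine and vanish at $V_+$. The vertex $V_-$ is symmetric. For large distances use polar coordinates $(r,\phi)$ about $O$, with $\phi\in[0,\pi-2\gamma]$ measured from $e_+$. Then
\[
x_+=r\sin\phi,\qquad x_-=r\sin(\phi+2\gamma),\qquad x_0=r\sin(\phi+\gamma)-\tan\gamma.
\]
Hence $x_0\ge\min\{x_+,x_-\}+(1-\cos\gamma)r-\tan\gamma$, and so $\rho=\rho_+\wedge\rho_-$ for large $r$. Where $\phi\le(\pi-\gamma)/2$ and $r$ is large, $w_+=\frac12r\cos\phi$, so $\rho_+$ is homogeneous. Where $\phi\ge(\pi-\gamma)/2$ we have $x_+-x_-\ge2r\sin\gamma\sin(\gamma/2)$, so $\rho$ does not involve $\rho_+$. The same applies to $\rho_-$ by symmetry. This proves (c).

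Give $\Pi^*\times L$ the metric $dt^2+dy^2+\rho^2g_L$. Its Ricci tensor is $-3\nabla^2\rho/\rho$ on the base and
\[
(\Ric_L-2|\nabla\rho|^2)/\rho^2-\Delta\rho/\rho
\]
along $L$. Both are nonnegative by (a).

Assign the caps $A_e=A,B,C$ to the edges $e_-,e_0,e_+$ respectively. Along each open edge $\mathring e$, with arclength $\tau$, attach the tube
\[
\bigl(\mathring e\times A_e,\ d\tau^2+\eta^2w_e^2\,g_{A_e^\delta}\bigr).
\]
The Ricci curvature of the tube is $-4w_e''/w_e$ along $\partial_\tau$, and
\[
(\Ric_{A_e^\delta}-3\eta^2w_e'^2)/(\eta w_e)^2-w_e''/w_e
\]
along the cap. Both are nonnegative. By (b), the two metrics induced on $\mathring e\times L$ agree. The second fundamental forms both vanish on $\partial_\tau$, and along $L$ they are $\pm\delta\eta w_e\,g_L$. So the glued metric is $C^{1,1}$.

By (c) and the choice of $w_e$, the three ends are conical. In each of them write $\rho=r\hat\rho(\phi)$. Concavity gives $\hat\rho''+\hat\rho\le0$, and (b) shows that $\hat\rho$ has slope $\delta$. The cross-section is therefore the manifold $X_{\hat\rho}$ formed with the two adjacent caps. The smooth structures agree too: if $\phi$ is the signed distance from a junction in the cross-section, then $(r\cos\phi,r\sin\phi)$ are Fermi coordinates in the cone.

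The angle $\omega$ equals $\pi-\gamma$ or $\pi-2\gamma$. As $\gamma,\sigma,\eta\to0$, the profile $\hat\rho$ tends uniformly to $\delta\sin\phi$, and the caps have volume $O(\eta^4)$. The remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exchange}]
Put $v_0:=\min\{v_*,c_L\delta_1^3\}$, and let $v'<v\le v_0$. Choose $\delta$ with $v'<c_L\delta^3<v$. Take a manifold as in Claim \ref{claim:block} whose three cross-sections have volumes in $(v',v)$.

By Claim \ref{claim:neck} and Lemma \ref{lem:path}, the metric of $X_{\rho^-}(A,B)$ is marked fillable and that of $X_{\rho^+}(B,C)$ is fillable. Replace the two conical tips by suitably scaled fillings. Then cut along a large sphere in the outer end, and rescale so that this sphere is $\{r=1\}$. The result is a marked filling of $X_{\rho^\infty}(A,C)$. The scaling factors do not depend on the inserted fillings, so its error can be made arbitrarily small.

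Using Claim \ref{claim:neck} and Lemma \ref{lem:path} once more, we conclude that $A\cup C$ is marked fillable at volume $v'$.
\end{proof}

\subsection{Cross-sections that split in two ways}\label{sec:family}

In this subsection we prove Proposition \ref{prop:family}. The manifolds $X_\bj$ are circle bundles over a $3$-sphere with four holes, with the fibers collapsed over the boundary.

\emph{Step 1: the base.} Use coordinates $(x_1,x_2,z)$ on $S^3\subset\R^2\times\C$, and let the circle generated by $b$ rotate $z$. Define $r_0\in(0,\pi/4)$ by $\cos^2r_0=3/5$, and fix $r_1\in(r_0,\pi/4)$. Remove the open balls of radius $r_0$ about the four points $(\pm1,\pm1,0)/\sqrt2$. Along each boundary sphere attach a \emph{throat}
\[
\bigl([0,r_2]\times S^2,\ dr^2+\varphi(r)^2g_{S^2}\bigr),
\]
where $\varphi$ is strictly increasing and
\[
\varphi'^2=\frac{16}{25}\Bigl(1-\frac\mu\varphi\Bigr),\qquad \varphi(0)=\mu:=\frac{\sin r_0}{16},\qquad \varphi(r_2)=\sin r_0.
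\]
Then $\varphi'(r_2)=\cos r_0$, so we obtain a $C^{1,1}$ manifold $Y$ whose boundary is $\{r=0\}$.

The circle action extends to $Y$. Its fixed set consists of four arcs, which we number $1,2,3,4$ so that they pass through $(1,0,0)$, $(0,1,0)$, $(-1,0,0)$, $(0,-1,0)$. The great spheres $E_i=\{x_i=0\}$ avoid the balls of radius $r_1$ about the four centers. The sphere $E_1$ meets arcs $2$ and $4$, and $E_2$ meets arcs $1$ and $3$.

We need a positive invariant function $\ell$ on $Y$ satisfying, uniformly,
\begin{equation}\label{eq:ell}
\Delta\ell<0,\qquad \ell\,\Ric_Y-q\nabla^2\ell>0\quad(q=1,2).
\end{equation}
These inequalities are linear in $\ell$. We start with a function $\ell_0$ that satisfies them weakly.

On the throats put $\ell_0=\varphi'$ and $k:=\frac{16}{25}\mu\varphi^{-3}$. Then $\varphi''=k\varphi/2$ and $\varphi'''=-k\varphi'$. The radial and tangential eigenvalues of $\Ric_Y$ are $-k$ and $\frac9{25}\varphi^{-2}+\frac k2$. We get $\Delta\ell_0=0$, and the two eigenvalues of $\ell_0\Ric_Y-q\nabla^2\ell_0$ are
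\[
(q-1)k\varphi'\ge0,\qquad
\varphi'\Bigl(\frac9{25\varphi^2}-\frac{(q-1)k}2\Bigr)\ge\frac{\varphi'}{25\varphi^2}.
\]

Let $d$ be the spherical distance to the nearest center. On the shells $r_0\le d\le r_1$ continue $\ell_0$ as a $C^1$ function of $d$, whose derivative decreases linearly from $\varphi''(r_2)=1/(50\sin r_0)$ to $0$. There \eqref{eq:ell} holds strictly, because $r_1-r_0<\frac12\tan r_0$ and $\ell_0'\cot d\le\ell_0/20$. On the outer region $\{d\ge r_1\}$ let $\ell_0$ be constant.

The only critical points on $S^3$ of the function $y=x_1/(\sqrt2+x_2)$ are the centers $(\pm1,-1,0)/\sqrt2$. Hence $\Delta\cosh(Ky)>0$ on the outer region when $K$ is large. Fix such a $K$ with $K^2>\max k$. Choose a smooth invariant function $\zeta$, even in $x_1$, with
\[
\zeta=2-e^{Kr}\ \text{ on the throats},\qquad \zeta=1-\cosh(Ky)\ \text{ on the outer region}.
\]
Then $\Delta\zeta<0$ on both regions. On the throats, the radial eigenvalue of $\zeta\Ric_Y-q\nabla^2\zeta$ is at least $K^2-k>0$. The tangential eigenvalue is positive near $r=0$, which is the only place where $\varphi'$ vanishes. Therefore $\ell^1:=\ell_0+\sigma\zeta$ is positive and satisfies \eqref{eq:ell} for small $\sigma>0$.

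The inequalities \eqref{eq:ell} are affine in the second derivatives of the radial warping function and of $\ell_0$. So we can mollify these two functions near $d=r_0$ and $d=r_1$, and assume that $Y$ and $\ell^1$ are smooth. The function $\ell^1$ is even in $x_1$ and constant on $E_1$. Let $\ell^2$ be obtained from it by interchanging $x_1$ and $x_2$. Near $\partial Y$ the two functions agree and depend only on $r$.

\emph{Step 2: the bundles.} Let $Q$ be the orbit space of $Y$, identified with the part where $z$ is real and nonnegative. Form $P_\bj$ from $Q\times T$ by dividing, over the $i$th arc, by the circle generated by $b+j_ia$. This is a principal circle bundle over $Y$ for the circle generated by $a$. Near the $i$th arc, $\alpha-j_i\beta$ is a fiber coordinate. Any smooth invariant function $\psi$ on $Y$ that equals $j_i$ on the $i$th arc defines a smooth connection
\[
\Theta=d\alpha-\psi\,d\beta,\qquad F=d\Theta=-d\psi\wedge d\beta.
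\]

We always require that near $\partial Y$ the function $\psi$ be independent of $r$ and affine in the height function of $S^2$ along the axis of rotation. There $F$ is a constant multiple of the area form of $S^2$.

Choose $\psi^1_\bj$ so that near $E_1$ it is also constant along the normal geodesics, and affine in $x_2$ on $E_1$. We make this choice on $\{x_1\ge0\}$ in terms of $(j_1;j_2,j_4)$ alone. On $\{x_1\le0\}$ we use the mirror image of the choice for $(j_3;j_2,j_4)$. We also arrange that adding $1$ to all the integers adds $1$ to $\psi^1_\bj$. Define $\psi^2_\bj$ in the same way, with $x_1$ and $x_2$ interchanged.

\emph{Step 3: the metrics.} Let $(\ell,\psi)$ be a convex combination of $(\ell^1,\psi^1_\bj)$ and $(\ell^2,\psi^2_\bj)$. For $q=1,2$ consider the bundle $P_\bj\times_{S^1}S^q$ over $Y$, where the circle acts on $S^q\subset\C\times\R^{q-1}$ by rotating $\C$. Give it the submersion metric with connection $\Theta$ and round fibers of radius $H=\eps\ell$.

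Prolong each throat to $r_*\le r\le0$ by
\[
\varphi\equiv\mu,\qquad H=\Lambda^{-1}\sin\bigl(\Lambda(r-r_*)\bigr),
\]
where $\Lambda$ and $r_*$ are chosen to make $H$ of class $C^1$ at $r=0$. Then $\Lambda^{-1}=O(\eps)$. Keep $\Theta$ independent of $r$, and collapse the fibers at $r=r_*$. Each added piece is a bundle over $S^2$ whose fiber is a geodesic ball in a round $S^{q+1}$. We obtain closed manifolds $X_\bj$ for $q=1$ and $\hat X_\bj$ for $q=2$.

By O'Neill's formulas \cite[9.36]{Bes87}, the Ricci tensor is the sum of two terms. The first is the warped product expression, which equals
\[
\Ric_Y-q\frac{\nabla^2H}H\ \text{ horizontally},\qquad
-\frac{\Delta H}H+(q-1)\frac{1-|\nabla H|^2}{H^2}\ \text{ vertically}.
\]
The second has norm at most $C\bigl(H^2|F|^2+H|\nabla F|+|\iota_{\nabla H}F|\bigr)$.

On $Y$ the first term is bounded below by a positive constant independent of $\eps$, by \eqref{eq:ell}. On the added pieces its eigenvalues are $q\Lambda^2$ and $\mu^{-2}$. The second term is $O(\eps)$, because $\iota_{\nabla H}F=0$ on the added pieces. These bounds survive a mollification of $\varphi$ and $H$ near $r=0$. Only finitely many $\bj$ occur up to translation. So one small $\eps$ makes all these metrics smooth with $\Ric>0$, for $q=1$ and $q=2$ simultaneously.

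Let $h^i_\bj$ be the metric on $X_\bj$ defined by $(\ell^i,\psi^i_\bj)$. The convex combinations give the path required in (1).

\emph{Step 4: the remaining properties.} Reflection in the equator of $S^2$ is an isometry of $\hat X_\bj$ with fixed set $X_\bj$. So half of $\hat X_\bj$ has $\Ric>0$ and totally geodesic boundary $(X_\bj,h)$, where $h=h^i_\bj$. A small conformal change, as in the definition of $A^\delta$, keeps $\Ric>0$ and makes the second fundamental form equal to $\delta h$. For small $\delta$ we attach the part $\{r\ge1/\delta\}$ of the cone over $\delta^2h$, and find that $\delta^2h$ has a filling with error $0$. If $j_1=0$, this filling is marked by the pole of the fiber over an interior point of the first arc. This proves (1).

Near $E_1$ the connection given by $\psi^1_\bj$ is pulled back from $E_1$, and the normal derivative of $\ell^1$ vanishes on $E_1$. Hence the preimage $L^1(j_2,j_4)$ of $E_1$ is totally geodesic for $h^1_\bj$. If $|j_2-j_4|=1$, it is a circle bundle over the unit $S^2$ with curvature $\pm\frac12\vol_{S^2}$ and constant fiber radius $H$. Its Ricci eigenvalues are $H^2/8$ and $1-H^2/8$, which are positive for small $\eps$. By the choices in Steps 1 and 2, the two halves depend only on $(j_1;j_2,j_4)$ and $(j_3;j_2,j_4)$. The same argument applies to $E_2$. This proves (2).

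Finally, adding $1$ to all the integers amounts to replacing $\alpha$ by $\alpha-\beta$, and $\exp(\pi a)$ rotates the fibers by $\pi$. This proves (3), and completes the proof of Proposition \ref{prop:family}.

\section{Appendix}

\subsection{Flows on the three-sphere}

\begin{lem}\label{lem:rigid}
Let $\phi$ be a linear flow and $\phi'$ a linearizable flow on $S^3\subset\C^2$, with top frequencies $N$ and $N'$. If $|\phi_tz-\phi'_tz|\le1/100$ for all $t\in\R$ and $z\in S^3$, then $N=N'$.
\end{lem}

\begin{proof}
After an orthogonal change of coordinates,
\[
\phi_t(z_1,z_2)=(e^{i\lambda_1t}z_1,\ e^{i\lambda_2t}z_2),\qquad N=|\lambda_1|\ge|\lambda_2|.
\]
On the domain we use a smooth structure and a round metric in which $\phi'$ is linear. Choose a smooth map $u^0\colon S^3\to\C^2$ within $1/100$ of the inclusion. Average $\phi_{-t}\circ u^0\circ\phi_t'$ over the torus that is the closure of $\{(\phi_t,\phi_t')\}$. This gives a smooth map $u=(u_1,u_2)$ with
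\[
|u(z)-z|\le\tfrac1{50},\qquad u_j\circ\phi'_t=e^{i\lambda_jt}u_j.
\]
The map $U:=u/|u|$ is equivariant and has degree $\pm1$.

If $N=0$, then $U$ is constant on the orbits of $\phi'$. A nontrivial $\phi'$ would make $dU$ singular everywhere, so $N'=0$. Assume from now on that $N>0$.

\emph{Proof that $N'\ge N$.} For $c\ge0$ let $\Sigma_c$ be the set where $u_1$ is real and greater than $c$. Then $\Sigma_0$ is a smooth oriented surface transverse to $\phi'$. It has no closed component, since the flow would otherwise fiber $S^3$ over a circle. The map $g:=\phi'_{2\pi/N}$ preserves every $\Sigma_c$, and it preserves the orientation of $\Sigma_0$.

For $c\in\{1/2,3/4\}$ the inclusion $\Sigma_c\subset\Sigma_{c-1/4}$ is null-homotopic. To see this, consider the solid torus $D=\{|z_1|>c-1/50\}$, which satisfies
\[
\{|u_1|>c\}\subset D\subset\{|u_1|>c-1/4\}.
\]
On $D$ the map $u_1/|u_1|$ is homotopic to $z_1/|z_1|$. Hence
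\[
\tilde D:=\{(z,\vartheta)\in D\times\R: e^{i\vartheta}=u_1(z)/|u_1(z)|\}
\]
is the universal cover of $D$, and is contractible. The inclusion is the composition of $z\mapsto(z,0)\in\tilde D$ with $(z,\vartheta)\mapsto\phi'_{-\vartheta/\lambda_1}z$.

It follows that $\Sigma_{3/4}$ lies in a single component $S$ of $\Sigma_{1/2}$. Both $S$ and the component $S_0$ of $\Sigma_0$ containing it are $g$-invariant, and $\pi_1(S)\to\pi_1(S_0)$ is trivial. So $S$ lifts to the universal cover of $S_0$, which is a plane, and some lift $\tilde g$ of $g$ preserves the lifted copy. The set where $u_1$ is real and at least $9/10$ is a nonempty compact invariant subset of $S$. Thus $\tilde g$ has a bounded orbit.

By Brouwer's plane translation theorem \cite{Bro12}, an orientation preserving homeomorphism of the plane with a bounded orbit has a fixed point. So $g$ fixes a point where $u_1\ne0$. The $\phi'$-orbit of this point is nonconstant, and its period is at most $2\pi/N$. Hence $N'\ge N$.

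\emph{Proof that $N'\le N$.} Suppose that $\phi'_{2\pi/N'}$ fixes a point $x$ with $u_j(x)\ne0$, and that $\lambda_j\ne0$. Then $\lambda_j$ is a nonzero integer multiple of $N'$, so $N'\le N$. If $\lambda_2\ne0$, this applies to any point of period $2\pi/N'$, since $u$ has no zeros. If $\lambda_2=0$ and $\phi'$ has a stationary point, then $\phi'_{2\pi/N'}$ is the identity, and it applies to any point with $u_1\ne0$.

It remains to exclude the case where $\lambda_2=0$ and the generator $\xi'$ of $\phi'$ has no zeros. Let $\Omega$ be the volume form of the target sphere, let $\xi$ generate $\phi$, and write $z_2=x+iy$. Then $\iota_\xi\Omega=\pm\lambda_1\,dx\wedge dy$. Put $\beta:=\pm\lambda_1U^*(x\,dy)$, so that
\[
\iota_{\xi'}U^*\Omega=d\beta,\qquad \beta(\xi')=0.
\]
The form $\alpha:=\langle\xi',\cdot\rangle/|\xi'|^2$ satisfies $\alpha(\xi')=1$ and $\iota_{\xi'}d\alpha=0$. Hence $U^*\Omega=\alpha\wedge d\beta$ and $d\alpha\wedge\beta=0$. By Stokes' theorem $\int U^*\Omega=0$, which contradicts $\deg U=\pm1$.
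\end{proof}

\subsection{Almost homomorphisms}

\begin{lem}\label{lem:straight}
Let $G$ be a compact Lie group with a bi-invariant distance. Let $1\le K_i\le\infty$, and let $a_i$ map $I_i:=\{k\in\Z:|k|\le K_i\}$ to $G$. Suppose that $a_i(1)\to e$ and
\[
\sup\bigl\{d\bigl(a_i(k+l),a_i(k)a_i(l)\bigr): k,\ l,\ k+l\in I_i\bigr\}\to0.
\]
Then, along a subsequence, there are $\zeta_i\to0$ in the Lie algebra of $G$ with
\[
\sup_{k\in I_i}d\bigl(a_i(k),\exp(k\zeta_i)\bigr)\to0.
\]
\end{lem}

\begin{proof}
Pass to a subsequence along which $a_i(I_i)$ has a Hausdorff limit $S$. It contains $e$. It is connected, because consecutive values of $a_i$ are $o(1)$-close. For $k,l\in I_i$, one of $k\pm l$ lies in $I_i$, and $a_i(-l)$ is $o(1)$-close to $a_i(l)^{-1}$. So the elements of $S$ commute, and the closed subgroup they generate is a torus $T'$. After a change of size $o(1)$, we may assume that $a_i$ takes values in $T'$.

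Lift $a_i$ to a map $\tilde a_i$ into the Lie algebra of $T'$, with $\tilde a_i(0)=o(1)$ and with steps of size $o(1)$. The defect $\tilde a_i(k+l)-\tilde a_i(k)-\tilde a_i(l)$ is $o(1)$-close to the lattice, and it changes by $o(1)$ when $k$ or $l$ changes by one. So its norm is at most some $\eps_i\to0$.

If $K_i=\infty$, put $\zeta_i:=\lim_j2^{-j}\tilde a_i(2^j)$. The usual doubling argument gives $|\tilde a_i(k)-k\zeta_i|\le\eps_i$ for all $k$.

Otherwise let $K:=\max I_i$ and $\zeta_i:=\tilde a_i(K)/K$. Put $b(k):=\tilde a_i(k)-k\zeta_i$ and $B:=\max_{0\le k\le K}|b(k)|$. For $0\le k\le K/2$, doubling gives $|b(k)|\le(B+\eps_i)/2$. Since $b(K)=0$, we also have $|b(K-k)|\le|b(k)|+\eps_i$. Thus $B\le3\eps_i$. Negative $k$ are handled by $b(-k)=-b(k)+O(\eps_i)$.

In both cases, taking $k=1$ shows that $\zeta_i\to0$.
\end{proof}

\subsection{Metrics of class $C^{1,1}$}

\begin{lem}\label{lem:C11}
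\begin{itemize}
\item[(1)] Glue two smooth Riemannian manifolds along isometric boundaries whose outward second fundamental forms add to zero. The resulting metric is $C^{1,1}$ in Fermi coordinates.
\item[(2)] On a compact region, consider metrics that are bounded in $C^{1,1}$, are $o(1)$-close in $C^1$ to a given metric, and have $\Ric\ge\kappa$. Any convex combination of them, with weights bounded in $C^2$, has $\Ric\ge\kappa-o(1)$.
\item[(3)] An invariant $C^{1,1}$ metric with $\Ric\ge\kappa$ on a compact manifold is a $C^1$ limit of smooth invariant metrics that are bounded in $C^{1,1}$ and have $\Ric\ge\kappa-o(1)$. These may be taken equal to the given metric outside any neighborhood of its nonsmooth set. Admissible paths are approximated in the same sense by smooth paths.
\end{itemize}
\end{lem}

\begin{proof}
In (1), the metrics agree to first order along the boundary. For (2), write the Ricci tensor in coordinates as $Q_1(g)\partial^2g+Q_2(g,\partial g)$. The weights add up to one, so their derivatives multiply only differences of the metrics and of their first derivatives. Hence the Ricci tensor of the combination differs by $o(1)$ from the combination of the Ricci tensors. The same computation applies to integral averages. Part (3) follows by applying it to mollification in charts, to a partition of unity, to averaging over $T$, and to mollification in the parameter of the path.
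\end{proof}

\subsection{Slowly varying cones}\label{sec:slow}

Here we prove Lemma \ref{lem:path}. Step 3 is a version of \cite[Lemma 2.1]{CN13}. Each step extends given fillings outward and rescales them by a factor independent of the filling. So small errors stay small, and markings are preserved.

\emph{Step 1. Suppose that $h_i$ are fillable, are bounded in $C^{1,1}$, and converge in $C^1$ to a metric $h$ with $\Ric_h\ge3$. Then $h$ is fillable.}

Extend a filling of $h_i$ by the part $\{1\le r\le3\}$ of its cone. Over $\{1\le r\le2\}$ interpolate to the cone over $h$, using a fixed cutoff function. By Lemma \ref{lem:C11}(2) the additional error tends to $0$.

\emph{Step 2. Let $h$ be fillable and $0<c<1$. Suppose that $h_i\to h$ in $C^1$, with bounded $C^{1,1}$ norms and $\Ric_{h_i}\ge3-o(1)$. Then $c^2h_i$ is fillable for large $i$.}

Choose a smooth function $w$ with $w=r$ for $r\le1$, with $w''<0$ on $(1,4)$, and with $w'=c$ for $r\ge4$. The metric $dr^2+w^2h$ has $\Ric\ge0$, and its Ricci curvature is uniformly positive on $\{2\le r\le3\}$. On that region interpolate to $dr^2+w^2h_i$. For large $i$ the Ricci curvature stays nonnegative there, by Lemma \ref{lem:C11}(2). It is also nonnegative for $r\ge3$, because $w'\le w'(3)<1$. For $r\ge4$ we have a cone over $c^2h_i$.

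Taking $h_i=h$ proves the first statement of Lemma \ref{lem:path}.

\emph{Step 3. Let $k_t$ be a smooth path of constant volume with $\Ric_{k_t}\ge3+\nu$, where $\nu>0$. If $k_0$ is fillable, then so is $c^2k_1$ for every $c\in(0,1)$.}

By Moser's argument we may assume that the volume form of $k_t$ is independent of $t$. The diffeomorphisms used are equivariant, since they are generated by gradients of invariant solutions of Poisson equations.

Fix a smooth function $\tau\colon[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. On $1\le r\le e^\Lambda$ consider the metric $dr^2+w(r)^2k_{t(r)}$, where
\[
t(r)=\tau\Bigl(\frac{\log r}\Lambda\Bigr),\qquad w(1)=1,\qquad w'=1-(1-c)\frac{\log r}\Lambda.
\]
Then $cr\le w\le r$. The shape operator of a slice is $S=(w'/w)I+E$, where $E$ is trace free. We have $E=O(\Lambda^{-1}r^{-1})$ and $\partial_rE=O(\Lambda^{-1}r^{-2})$. In orthonormal frames, the radial, mixed and tangential parts of the Ricci tensor are
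\begin{align*}
-\frac{4w''}w-|E|^2&\ge\frac{4(1-c)}{\Lambda r^2}-\frac C{\Lambda^2r^2},\\
\operatorname{div}E&=O\Bigl(\frac1{\Lambda r^2}\Bigr),\\
\frac{\Ric_{k_t}}{w^2}-\partial_rS-(\operatorname{tr}S)S&\ge\frac\nu{r^2}-\frac C{\Lambda r^2}.
\end{align*}
For large $\Lambda$ both diagonal bounds are positive, and their product exceeds the square of the mixed bound. So $\Ric>0$. At the two ends the metric joins the cones over $k_0$ and $c^2k_1$ in a $C^{1,1}$ manner.

\emph{Step 4.} Let $h_t$ be an admissible path of level $v$, rescaled to volume $v$, with $h_0$ fillable. By Lemma \ref{lem:C11}(3), approximate it by smooth paths $h^i_t$ of volume $v$ with $\Ric\ge3-o(1)$. Fix $c\in(0,1)$. For large $i$, Step 2 shows that $c^2h_0^i$ is fillable, and Step 3 then shows that $c^4h_1^i$ is fillable. Apply Step 1, first as $i\to\infty$ and then as $c\to1$. We conclude that $h_1$ is fillable, which proves Lemma \ref{lem:path}.

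\end{document}
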